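\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNPpoly}{\mathsf{coNP/poly}}
\newcommand{\OD}{\textnormal{\textsc{-Ortho-Dim}}}
\newcommand{\Col}{\textnormal{\textsc{-Coloring}}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cF}{\mathsf{F}}
\newcommand{\cN}{\mathsf{N}}

\begin{document}

\title{{\bf Kernels with Fewer Vertices for Orthogonality Dimension}}
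\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional orthogonal representation of a graph over a field $\F$ labels the vertices with non-self-orthogonal vectors of $\F^d$ so that adjacent vertices have orthogonal labels. Deciding whether one exists is the $d\OD_\F$ problem. Parameterized by the vertex cover number $k$, it is known to have a kernel with $O(k^{d-1})$ vertices and bit-size $O(k^{d-1}\log k)$ over the reals and over finite fields. The exponent of the bit-size is optimal unless $\NP\subseteq\coNPpoly$. We show that the exponent of the number of vertices can be lowered, with the same bound on the bit-size.

Over $\R$, we give a kernel with $O(k^{d-j})$ vertices whenever $\binom{2j}{j}+2\le d$. This is a polynomial improvement for every $d\ge 8$, and the saving in the exponent is at least $\lfloor\log_4 d\rfloor$. Over finite fields, and for $d\Col$, we give a kernel with $O(k^{\lceil d/2\rceil})$ vertices. This bound also holds over $\R$ if the output instance may use a larger constant dimension. No exponent below $(d-1)/2$ is possible unless $\NP\subseteq\coNPpoly$.
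\end{abstract}

\section{Introduction}

Let $\F$ be a field, and equip $\F^d$ with the bilinear form $\langle x,y\rangle=\sum_{i=1}^d x_iy_i$. An orthogonal representation of a graph $G$ in $\F^d$ gives each vertex $v$ a vector $u_v$ with $\langle u_v,u_v\rangle\ne0$, in such a way that $\langle u_v,u_w\rangle=0$ for every edge $\{v,w\}$. The least $d$ for which this can be done is the orthogonality dimension $\od_\F(G)$. Using only standard basis vectors amounts to coloring the graph, so $\od_\F(G)$ never exceeds the chromatic number $\chi(G)$.

Orthogonal representations originate in the work of Lov\'asz on Shannon capacity~\cite{Lovasz79}. They were later applied to graph connectivity~\cite{LSS89} and to circuit complexity~\cite{CPR00}, among other areas. For a fixed $d$, let $d\OD_\F$ be the problem of deciding whether $\od_\F(G)\le d$, and let $d\Col$ be the problem of deciding whether $\chi(G)\le d$. Peeters~\cite{Peeters96} proved that the former, like the latter, is $\NP$-hard for all $d\ge3$, whatever the field.

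This paper concerns kernels for these problems when they are parameterized by the vertex cover number. An instance is then a graph $G$ together with a vertex cover $X$, and the parameter is $k=|X|$. For $d\Col$, Jansen and Kratsch~\cite{JK13} gave a kernel with $O(k^d)$ vertices. Jansen and Pieterse~\cite{JP19color} used their polynomial method~\cite{JP19sparse} to reduce this to $O(k^{d-1})$ vertices and bit-size $O(k^{d-1}\log k)$. The main theorem of Haviv and Rabinovich~\cite{HR24} attains the same two bounds for $d\OD_\R$, and Berkman and Haviv~\cite{BH25} extended it to finite fields. For all of these problems, bit-size $O(k^{d-1-\eps})$ is impossible unless $\NP\subseteq\coNPpoly$~\cite{JK13,JP19color,HR24}. Haviv~\cite{Haviv26} has since determined the optimal exponent of the bit-size for several related coloring problems.

These lower bounds concern bits, and the number of vertices in a kernel may be much smaller than the number of bits. For example, \textsc{Vertex Cover} has a kernel with $2k$ vertices~\cite{CKJ01}, although it is unlikely to have one with $O(k^{2-\eps})$ bits~\cite{DvM14}. See~\cite{SX26} for a recent result of this kind on $d$-\textsc{Hitting Set}. For the problems considered here, the known lower bounds rule out only vertex exponents below $(d-1)/2$, whereas, to the best of our knowledge, no kernel with a vertex exponent below $d-1$ was known.

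\subsection{Our Contribution}

Our main result improves the number of vertices in the kernel of~\cite{HR24} by a polynomial factor and retains its bounds on the number of edges and on the bit-size.

\begin{theorem}\label{thm:real}
Let $j\ge1$ and $d\ge\binom{2j}{j}+2$ be integers. The $d\OD_\R$ problem parameterized by the vertex cover number $k$ has a kernel with $O(k^{d-j})$ vertices, $O(k^{d-1})$ edges, and bit-size $O(k^{d-1}\log k)$.
\end{theorem}
\noindent
Thus $O(k^{d-2})$ vertices suffice for $d\ge8$, $O(k^{d-3})$ for $d\ge22$, and $O(k^{d-4})$ for $d\ge72$. Since $\binom{2j}{j}+2\le4^j$, one may take $j=\lfloor\log_4d\rfloor$ for every $d\ge4$.

Over finite fields we roughly halve the exponent. The following theorem improves on~\cite{BH25} and on~\cite{JP19color} for every $d\ge4$.

\begin{theorem}\label{thm:finite}
Let $d\ge3$ be an integer and let $\F$ be a finite field. Parameterized by the vertex cover number $k$, each of the problems $d\OD_\F$ and $d\Col$ has a kernel with $O(k^{\lceil d/2\rceil})$ vertices, $O(k^{d-1})$ edges, and bit-size $O(k^{d-1}\log k)$.
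\end{theorem}

The exponent $\lceil d/2\rceil$ is also attainable over the reals, if the dimension of the output instance may be a larger constant.

\begin{theorem}\label{thm:bikernel}
For every integer $d\ge3$ there are an integer $n\le2^d$ and a polynomial-time algorithm that maps a graph $G$ with a given vertex cover of size $k$ to a graph $G'$ with $O(k^{\lceil d/2\rceil})$ vertices and $O(k^{d-1})$ edges, such that $\od_\R(G)\le d$ if and only if $\od_\R(G')\le n$.
\end{theorem}

The proofs begin where the earlier kernels end, with $O(k^{d-1})$ constraints on the vectors of the vertex cover. Over $\R$, the essential ones state that a certain $d\times d$ determinant vanishes. The earlier kernels spend a vertex on every constraint. We spend an edge instead, and the endpoints of these edges are shared among many constraints.

To do so, we divide the $d$ columns of a determinant into sets $R$, $A$, and $B$ with $|A|=|B|=j$. Modulo the span of the columns in $R$, the determinant is an inner product of two vectors of length $\binom{2j}{j}$, one depending only on $(R,A)$ and the other only on $(R,B)$. There are $O(k^{d-j})$ such vectors, and we compute each of them inside the graph with constantly many vertices. The difficulty is that orthogonal representations may be degenerate: different vertices may receive the same vector, and the vector that we wish to compute may be zero. We therefore build gadgets that behave correctly in every representation.

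Grouping variables into tuples is a standard device (see, e.g.,~\cite{NP85} and the binary encodings in~\cite{Bodirsky26}). Simulating arithmetic by incidences goes back to von Staudt and underlies Mn\"ev's universality theorem~\cite{Mnev88}; a version for cross products appears in~\cite{HSZ13}. Our coordinate system is fixed by a graph of Yu and Oh~\cite{YO12}.

The following consequence of the lower bound of~\cite{HR24} shows how much room is left.

\begin{proposition}\label{prop:lower}
Let $\F$ be a field, let $d\ge3$, let $\eps>0$, and assume that $\NP\nsubseteq\coNPpoly$. No polynomial-time algorithm maps the instances of $d\OD_\F$ with a vertex cover of size $k$ to equivalent instances of a fixed graph problem that have either
\begin{enumerate}
\item\label{itm:low1} $O(k^{(d-1)/2-\eps})$ vertices, or
\item\label{itm:low2} $O(k^{d-2-\eps})$ vertices and a given vertex cover of size $O(k)$.
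\end{enumerate}
The same holds for $d\Col$.
\end{proposition}
\noindent
By Item~\ref{itm:low1}, the vertex exponents in Theorems~\ref{thm:finite} and~\ref{thm:bikernel} are within $1/2$ of optimal for even $d$ and within $1$ for odd $d$. Our kernels increase the vertex cover number, as the definition of a kernel permits. Item~\ref{itm:low2} shows that this is necessary for any exponent below $d-2$.

The strongest conceivable statement is a kernel with $k^{(d-1)/2+o(1)}$ vertices for every field and every $d\ge3$. We neither prove nor refute it. In particular, the gap for kernels over $\R$ remains large, and we do not lower the exponent $d-1$ over $\R$ for $3\le d\le7$, or over any field for $d=3$.

\subsection{Outline}

Section~\ref{sec:prelim} fixes terminology and states the results that we quote. Section~\ref{sec:constraints} replaces an instance by a short list of constraints. Section~\ref{sec:real} treats the real field and proves Theorems~\ref{thm:real} and~\ref{thm:bikernel}. Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}, and Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}.

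\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$, and $\binom{X}{r}$ for the family of $r$-subsets of a set $X$. Graphs are finite and simple, and $G[X]$ is the subgraph of $G$ induced by $X$. The standard basis vectors are $e_1,e_2,\ldots$, and $\one$ is the all-one vector. The transpose of a matrix $M$ is $M^t$, and $[A\,|\,B]$ is the matrix formed by the columns of $A$ followed by those of $B$. The empty matrix has determinant $1$.

A vertex cover $X$ always comes with a fixed linear order. Given vectors $(u_x)_{x\in X}$ and a set $S\subseteq X$, we let $U_S$ be the matrix whose columns are the vectors $u_x$ with $x\in S$, in this order. We assume that $k=|X|\ge2$. Hidden constants may depend on the field and on the dimensions, all of which are fixed.

\subsection{Parameterized Complexity}

A \emph{compression} of a parameterized problem is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of some fixed problem, such that the length and the parameter of the output are bounded by a computable function of $k$. The bound on the length of the output in binary is the \emph{bit-size}. A \emph{kernel} is a compression of a problem into itself. See~\cite{FLSZ19} for background.

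Our kernels output a graph $G'$ and use its entire vertex set as the vertex cover. If $G'$ has $O(k^{d-1})$ vertices and edges, then its list of edges has $O(k^{d-1}\log k)$ bits. It therefore suffices to count vertices and edges.

\subsection{Orthogonality Dimension}

A vector $u$ is \emph{non-self-orthogonal} if $\langle u,u\rangle\ne0$. Over $\R$, this simply means that $u\ne0$. Appending zero coordinates shows that $\od_\F(G)\le d$ if and only if $G$ has an orthogonal representation in $\F^d$. We use two results from earlier work.

\begin{theorem}[{\cite[Theorem~5.5]{HR24}}]\label{thm:coltood}
For every field $\F$ and every $d\ge3$, a graph $G$ with $N$ vertices and $m$ edges can be mapped in polynomial time to a graph $G'$ with $O(N)$ vertices and $m+O(N)$ edges, such that $\chi(G)\le d$ if and only if $\od_\F(G')\le d$.
\end{theorem}
\noindent
This is the transformation in the proof of the cited theorem, applied with the vertex cover $V(G)$. It adds to $G$ a clique of size $d$ and $dN$ copies of a fixed graph on $2d$ vertices, which gives the stated counts.

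\begin{theorem}[\cite{JK13,JP19color,HR24}]\label{thm:bits}
Let $\F$ be a field, let $d\ge3$, and let $\eps>0$. Unless $\NP\subseteq\coNPpoly$, neither $d\OD_\F$ nor $d\Col$, parameterized by the vertex cover number $k$, has a compression with bit-size $O(k^{d-1-\eps})$.
\end{theorem}

\section{From Graphs to Constraints}\label{sec:constraints}

In this section we reduce an instance to $O(k^{d-1})$ constraints on the vectors of the vertex cover. The argument is that of~\cite{HR24}, which builds on~\cite{JP19sparse,JP19color}, combined with the passage to an extension field from~\cite{BH25}. We give a version that covers all fields at once.

\begin{lemma}\label{lemma:basis}
Let $\F$ be a field and let $d\ge3$. Given a set $X$ of size $k$ and a family $\calH\subseteq\binom{X}{d}$, one can find in polynomial time a subfamily $\calB\subseteq\calH$ of size at most $\binom{k}{d-1}$ with the following property. If $(u_x)_{x\in X}$ are nonzero vectors in $\F^d$ and $\det U_S=0$ for all $S\in\calB$, then $\det U_S=0$ for all $S\in\calH$.
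\end{lemma}

\begin{proof}
For $S=\{x_1<\cdots<x_d\}$, let $\partial S$ be the vector indexed by $\binom{X}{d-1}$ that has $(-1)^{i-1}$ in position $S\setminus\{x_i\}$, for each $i\in[d]$, and $0$ elsewhere. We view it as a vector over the prime field of $\F$. By Gaussian elimination, choose $\calB\subseteq\calH$ so that the vectors $\partial S$ with $S\in\calB$ form a basis of the span of those with $S\in\calH$. Then $|\calB|\le\binom{k}{d-1}$.

Let $(u_x)_{x\in X}$ be nonzero vectors. In the field $\F(t)$ of rational functions, the element $\lambda_x=\sum_{i=1}^d t^{i-1}(u_x)_i$ is nonzero. Let $w_x\in\F(t)^{d-1}$ consist of the last $d-1$ entries of $u_x/\lambda_x$. For $T\in\binom{X}{d-1}$, let $\omega_T$ be the determinant of the matrix with columns $w_x$, $x\in T$.

Fix $S\in\binom Xd$. In $U_S$, add $t^{i-1}$ times row $i$ to the first row for every $i\ge2$, and then divide the column of each $x$ by $\lambda_x$. The first row is now the all-one vector. Expanding along it gives
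\[
\det U_S=\Big(\prod_{x\in S}\lambda_x\Big)\cdot\langle\partial S,\omega\rangle .
\]
Hence $\det U_S=0$ if and only if $\langle\partial S,\omega\rangle=0$. This condition is linear in $\partial S$, so it passes from $\calB$ to $\calH$.
\end{proof}

Now let $G$ be a graph with a vertex cover $X$ of size $k$. Among the nonempty subsets of $X$ that have a common neighbor outside $X$, let $\calS$ be the family of those of size at most $d-1$, and let $\calH$ be the family of those of size $d$. Let $\calB$ be obtained from $\calH$ by Lemma~\ref{lemma:basis}. These families can be computed in polynomial time, and $|\calS|+|\calB|=O(k^{d-1})$.

\begin{lemma}\label{lemma:constraints}
It holds that $\od_\F(G)\le d$ if and only if there are non-self-orthogonal vectors $(u_x)_{x\in X}$ in $\F^d$ that satisfy the following.
\begin{enumerate}
\item\label{itm:c1} For every edge $\{x,y\}$ of $G[X]$, $\langle u_x,u_y\rangle=0$.
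\item\label{itm:c2} For every $S\in\calS$, some non-self-orthogonal vector is orthogonal to all columns of $U_S$.
\item\label{itm:c3} For every $S\in\calB$, $\det U_S=0$.
\end{enumerate}
When $\F=\R$, Item~\ref{itm:c2} holds automatically.
\end{lemma}

\begin{proof}
Given an orthogonal representation of $G$ in $\F^d$, restrict it to $X$. Item~\ref{itm:c1} is clear. For $S\in\calS\cup\calB$, the vector of a common neighbor of $S$ is non-self-orthogonal and is orthogonal to the columns of $U_S$. This gives Items~\ref{itm:c2} and~\ref{itm:c3}.

Conversely, suppose that the three items hold. By Lemma~\ref{lemma:basis}, $\det U_S=0$ for all $S\in\calH$. The vertices outside $X$ are pairwise non-adjacent, so we can treat each such vertex $v$ separately. Choose a set $S$ of neighbors of $v$ whose vectors form a basis of the span of the vectors of all its neighbors. We cannot have $|S|=d$, for then $S\in\calH$ and $\det U_S\ne0$. If $S$ is empty, assign $e_1$ to $v$. Otherwise $S\in\calS$, and Item~\ref{itm:c2} supplies a vector for $v$.

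Finally, any $d-1$ or fewer vectors of $\R^d$ are orthogonal to a common nonzero vector, which proves the last assertion.
\end{proof}

\begin{remark}
Add to $G[X]$ one vertex with neighborhood $S$ for each $S\in\calS\cup\calB$. By Lemma~\ref{lemma:constraints}, the resulting instance is equivalent to $G$. Hence the bounds of~\cite{HR24,BH25}, namely $O(k^{d-1})$ vertices and bit-size $O(k^{d-1}\log k)$, hold over every field.
\end{remark}

\section{Kernelization over the Reals}\label{sec:real}

In this section we prove the following statement, which contains Theorems~\ref{thm:real} and~\ref{thm:bikernel}.

\begin{theorem}\label{thm:general}
Let $d\ge3$, $1\le j\le d/2$, and $n\ge\binom{2j}{j}+2$ be integers. There is a polynomial-time algorithm that maps a graph $G$ with a given vertex cover of size $k$ to a graph $G'$ with $O(k^{d-j})$ vertices and $O(k^{d-1})$ edges, such that $\od_\R(G)\le d$ if and only if $\od_\R(G')\le n$.
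\end{theorem}

Throughout the section, a \emph{representation} is an orthogonal representation in $\R^n$. Rescaling a vector does not affect orthogonality, so we specify the vector of a vertex only up to a nonzero scalar.

\subsection{Gadget Graph}

Our graphs contain a clique $z_1,\ldots,z_n$. For $I\subseteq[n]$, we say that a vertex is \emph{placed in $I$} if it is made adjacent to every $z_i$ with $i\notin I$. If each $z_i$ has the vector $e_i$, these edges say exactly that the vector of the vertex is supported on $I$.

The next lemma fixes a coordinate system. It uses the $13$-vertex graph of Yu and Oh~\cite{YO12}. The rigidity of that configuration is known (see, e.g.,~\cite{XSBC24}), and we prove the property that we need.

\begin{lemma}\label{lemma:frame}
For every $n\ge3$ there is a graph $F_n$ with a clique $z_1,\ldots,z_n$ and a vertex $o$ such that the following hold. Call a representation \emph{standard} if $z_i$ has the vector $e_i$ for every $i\in[n]$ and $o$ has the vector $\one$.
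\begin{enumerate}
\item\label{itm:f1} The graph $F_n$ has a standard representation.
\item\label{itm:f2} Every representation of $F_n$ becomes standard after applying a suitable orthogonal matrix to all vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the clique. For every $i\in\{2,\ldots,n\}$, choose an index $h\in[n]\setminus\{1,i\}$ and add the following ten vertices.
\begin{itemize}
\item Two adjacent vertices $A_0,A_1$ placed in $\{1,h\}$, two adjacent vertices $B_0,B_1$ placed in $\{h,i\}$, and two adjacent vertices $C_0,C_1$ placed in $\{i,1\}$.
\item For each $(\alpha,\beta,\gamma)\in\{(0,0,0),(1,1,0),(1,0,1),(0,1,1)\}$, a vertex placed in $\{1,h,i\}$ and adjacent to $A_\alpha$, $B_\beta$, and $C_\gamma$.
\end{itemize}
Finally, add a vertex $o$ adjacent to the $n-1$ copies of $C_0$.

Suppose that the clique is represented by $e_1,\ldots,e_n$, and fix $i$. In the coordinates $(1,h,i)$, the possible vectors of the first six vertices are
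\begin{align*}
A_0&=(a_1,a_2,0), & B_0&=(0,b_1,b_2), & C_0&=(c_2,0,c_1),\\
A_1&=(a_2,-a_1,0), & B_1&=(0,b_2,-b_1), & C_1&=(-c_1,0,c_2),
\end{align*}
where $a,b,c\in\R^2$ are nonzero. The other four vertices can be given nonzero vectors if and only if the four corresponding triples $(A_\alpha,B_\beta,C_\gamma)$ are linearly dependent. Their determinants, in the order listed above, give the equations
\begin{equation}\label{eq:frame}
\begin{aligned}
a_1b_1c_1+a_2b_2c_2&=0, &\qquad a_1b_1c_2+a_2b_2c_1&=0,\\
a_1b_2c_1+a_2b_1c_2&=0, & a_1b_2c_2+a_2b_1c_1&=0.
\end{aligned}
\end{equation}

These equations hold for $a=b=(1,1)$ and $c=(1,-1)$. With this choice the $i$th copy of $C_0$ has the vector $e_i-e_1$, so $o$ can be given $\one$. This proves Item~\ref{itm:f1}.

For Item~\ref{itm:f2}, take any representation. The vectors of the clique form an orthogonal basis, so after applying an orthogonal matrix we may assume that they are $e_1,\ldots,e_n$. By~\eqref{eq:frame}, the matrix $\left(\begin{smallmatrix}c_1&c_2\\c_2&c_1\end{smallmatrix}\right)$ annihilates both $(a_1b_1,a_2b_2)$ and $(a_1b_2,a_2b_1)$. One of these two vectors is nonzero, because $a$ and $b$ are nonzero. Hence $c_1^2=c_2^2$, and the $i$th copy of $C_0$ has the vector $e_i\pm e_1$. Negating the $i$th coordinate of all vectors if necessary, we make it $e_i-e_1$. This does not affect the other copies of $C_0$ or, up to scaling, the clique. Once this is done for every $i\ge2$, the vector of $o$ must be $\one$.
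\end{proof}

\subsection{Simulating Arithmetic}

An \emph{arithmetic circuit} is a sequence of gates, each of which is an input, one of the constants $\pm1$, or the sum or the product of two earlier gates. We combine a circuit with a possibly much larger set of inner product tests.

\begin{definition}\label{def:system}
A \emph{$D$-system} consists of an arithmetic circuit, a set $Z$ of its gates, two indexed families $(p_\alpha)_{\alpha\in P}$ and $(q_\beta)_{\beta\in Q}$ of $D$-tuples of gates, and a set $E\subseteq P\times Q$. It is \emph{satisfiable} if the inputs can be given values in $[-1,1]$ so that every gate of $Z$ evaluates to $0$ and $\langle p_\alpha,q_\beta\rangle=0$ for every $(\alpha,\beta)\in E$. Its \emph{weight} is the number of gates plus $|P|+|Q|$.
\end{definition}
\noindent
The set $E$ does not contribute to the weight. Accordingly, it costs no vertices in the next proposition.

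\begin{proposition}\label{prop:simulate}
Let $D\ge2$ and $n\ge D+2$. There is a polynomial-time algorithm that maps a $D$-system of weight $w\ge1$ to a graph $G'$ with $O(w)$ vertices and $O(w)+|E|$ edges, such that the system is satisfiable if and only if $\od_\R(G')\le n$.
\end{proposition}

\begin{proof}
We start from $F_n$ and add vertices one at a time, each adjacent to at most $n-1$ older vertices. Consider a standard representation of the current graph. For distinct $a,b\in[n]$ and $s\in\R$, we say that a vertex \emph{holds $s$ at $(a,b)$} if its vector is $e_b-se_a$. A vector $y$ is orthogonal to that vector if and only if $y_b=sy_a$.

We use the operations below. Apart from the first vertex in operation~\ref{op:input}, the linear equations imposed on each new vector have a one-dimensional solution space, for all values of the real numbers involved. The representation therefore always extends to the new vertex, and the extension is unique up to scaling.

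\begin{enumerate}
\item\label{op:read} \emph{Reading.} Suppose that a vertex has a vector $y$ with $y_a=1$. A new neighbor of it, placed in $\{a,b\}$, holds $y_b$ at $(a,b)$. Reading from $o$ yields the constant $1$ at any position. The constant $0$ is held at $(a,b)$ by $z_b$.

\item\label{op:assemble} \emph{Assembling.} Let $a\notin I$, and suppose that for every $b\in I$ some vertex holds $s_b$ at $(a,b)$. A new common neighbor of these vertices, placed in $I\cup\{a\}$, has the vector $e_a+\sum_{b\in I}s_be_b$.

\item\label{op:mult} \emph{Multiplying.} Let $a,b,c$ be distinct, and suppose that two vertices hold $s$ at $(a,b)$ and $t$ at $(b,c)$. A new common neighbor, placed in $\{a,b,c\}$, has the vector $e_a+se_b+st\,e_c$. Reading from it yields $st$ at $(a,c)$.

\item\label{op:move} \emph{Moving.} Multiplication with $t=1$ copies a value from $(a,b)$ to $(a,c)$, and multiplication with $s=1$ copies a value from $(b,c)$ to $(a,c)$. Thus either index of a position can be replaced by a third index. At most three such steps lead from any position to any other.

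\item\label{op:add} \emph{Adding.} Suppose that two vertices hold $s$ at $(1,2)$ and $t$ at $(1,3)$. Recall that $n\ge4$. A new vertex adjacent to these two and to $o$, placed in $\{1,2,3,4\}$, has the vector $e_1+se_2+te_3-(1+s+t)e_4$. Reading from it yields $s\star t=-1-s-t$. Together with moving, this gives the constant $-1=0\star0$ and the sum $s+t=(s\star t)\star0$.

\item\label{op:input} \emph{Creating an input.} We write vectors in the coordinates $(1,2,3)$. Add a vertex $v_1$ placed in $\{2,3\}$. Its possible vectors are $(0,c,s)$ with $c^2+s^2=1$. Add a vertex $v_2$ placed in $\{1,2,3\}$, adjacent to $v_1$ and to a vertex that holds $1$ at $(1,2)$. The vectors $(0,c,s)$ and $(-1,1,0)$ are linearly independent, so $v_2$ has the vector $(s,s,-c)$. Add a vertex $v_3$ placed in $\{1,2,3\}$, adjacent to $v_1$ and $v_2$. The vectors of $v_1$ and $v_2$ are nonzero and orthogonal, hence linearly independent, and
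\[
\langle(1,-s^2,sc),(0,c,s)\rangle=0,\qquad \langle(1,-s^2,sc),(s,s,-c)\rangle=s(1-s^2-c^2)=0 .
\]
So $v_3$ has the vector $(1,-s^2,sc)$. Reading yields $-s^2$, and two additions yield $1-2s^2$. As the vector of $v_1$ varies, this value ranges over exactly $[-1,1]$.
\end{enumerate}

We now process the gates in order. For each gate $g$ we add $O(1)$ vertices, the last of which, $v_g$, holds the value of $g$ at $(1,2)$. Next, for each $\alpha\in P$, we move the $D$ values of $p_\alpha$ to the positions $(D+1,1),\ldots,(D+1,D)$ and assemble them into a vertex $x_\alpha$. For each $\beta\in Q$ we do the same with $D+2$ in place of $D+1$ and obtain a vertex $y_\beta$. In the first $D+2$ coordinates, the vectors of these two vertices are
\begin{equation}\label{eq:ends}
(p_\alpha,1,0)\qquad\text{and}\qquad(q_\beta,0,1),
\end{equation}
and their other coordinates vanish. Both vectors are nonzero, even if $p_\alpha$ or $q_\beta$ is zero, and their inner product is $\langle p_\alpha,q_\beta\rangle$.

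Let $G_0$ be the graph built so far. It has $O(w)$ vertices and edges. Induction along the construction, starting from Item~\ref{itm:f1} of Lemma~\ref{lemma:frame}, gives two facts. First, for every assignment of values in $[-1,1]$ to the inputs, $G_0$ has a standard representation in which each $v_g$ holds the value of $g$ and~\eqref{eq:ends} holds. Second, every standard representation of $G_0$ is of this form for some such assignment.

Obtain $G'$ from $G_0$ by adding the edge $\{v_g,z_1\}$ for each $g\in Z$ and the edge $\{x_\alpha,y_\beta\}$ for each $(\alpha,\beta)\in E$. A standard representation of $G_0$ respects the former edge if and only if $g$ evaluates to $0$. It respects the latter if and only if $\langle p_\alpha,q_\beta\rangle=0$. Hence $G'$ has a standard representation if and only if the system is satisfiable. Orthogonal matrices preserve inner products, so by Item~\ref{itm:f2} of Lemma~\ref{lemma:frame}, $G'$ has a standard representation if and only if it has any representation.
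\end{proof}

\subsection{Splitting a Determinant}

We next express the vanishing of a determinant as one inner product test. For a matrix $A$ and a set $I$ of row indices, let $A_I$ be the submatrix formed by those rows.

Let $1\le j\le d/2$. For matrices $U\in\R^{d\times(d-2j)}$, $M\in\R^{2j\times d}$, and $A,B\in\R^{d\times j}$, define vectors $p(U,M,A)$ and $q(M,B)$, indexed by the sets $I\in\binom{[2j]}{j}$, by
\begin{align*}
p(U,M,A)_I&=(-1)^{\sum_{i\in I}i}\cdot\det(U^tU)\cdot\det\big((MA)_I\big),\\
q(M,B)_I&=\det\big((MB)_{[2j]\setminus I}\big).
\end{align*}
We say that $M$ \emph{fits} $U$ if $MM^t$ is the identity matrix and $MU=0$.

\begin{lemma}\label{lemma:split}
Every $U$ is fitted by some $M$, and the entries of such an $M$ lie in $[-1,1]$. If $M$ fits $U$, then for all $A$ and $B$,
\[
\langle p(U,M,A),q(M,B)\rangle=0\quad\Longleftrightarrow\quad\det[U\,|\,A\,|\,B]=0 .
\]
\end{lemma}

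\begin{proof}
The orthogonal complement of the column space of $U$ has dimension at least $2j$, so it contains $2j$ orthonormal vectors. Taking them as rows gives a matrix that fits $U$. The rows of any such matrix are unit vectors, so its entries lie in $[-1,1]$.

The Laplace expansion along the first $j$ columns gives
\[
\langle p(U,M,A),q(M,B)\rangle=\pm\det(U^tU)\cdot\det[MA\,|\,MB].
\]
If the columns of $U$ are linearly dependent, then $\det(U^tU)$ and $\det[U\,|\,A\,|\,B]$ both vanish, and we are done. Suppose that they are independent, so that $\det(U^tU)\ne0$. The kernel of $M$ has dimension $d-2j$ and contains the column space of $U$, so the two coincide. Now $[U\,|\,A\,|\,B]$ is singular if and only if some nontrivial combination of the columns of $[A\,|\,B]$ lies in the column space of $U$, that is, in the kernel of $M$. This happens if and only if $[MA\,|\,MB]$ is singular.
\end{proof}

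\begin{remark}
The length $\binom{2j}{j}$ cannot be reduced, even with nonlinear maps. Suppose that $p,q:\R^{2j\times j}\to\R^D$ satisfy $\langle p(A),q(B)\rangle=0$ exactly when $\det[A\,|\,B]=0$. For $I\in\binom{[2j]}{j}$, let $A^I$ have the columns $e_i$ with $i\in I$, and let $B^I$ have the columns $e_i$ with $i\notin I$. The matrix with entries $\langle p(A^I),q(B^J)\rangle$ is diagonal with a nonzero diagonal, so $D\ge\binom{2j}{j}$. This explains the logarithmic saving in Theorem~\ref{thm:real}. It limits this method only and is not a lower bound on kernels.
\end{remark}

\subsection{The Kernel}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $X$ be the given vertex cover, compute $\calB$ as in Section~\ref{sec:constraints}, and put $D=\binom{2j}{j}\ge2$. For each $S\in\calB$, fix a partition $S=R_S\cup A_S\cup B_S$ with $|A_S|=|B_S|=j$. We construct the following $D$-system.
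\begin{itemize}
\item The inputs are the entries of a vector $u_x\in\R^d$ for each $x\in X$, and the entries of a matrix $M_R\in\R^{2j\times d}$ for each $R\in\binom{X}{d-2j}$.
\item The gates of $Z$ compute $\langle u_x,u_x\rangle-1$ for each $x\in X$, $\langle u_x,u_y\rangle$ for each edge $\{x,y\}$ of $G[X]$, and, for each $R$, the entries of $M_RU_R$ and of the difference between $M_RM_R^t$ and the identity matrix.
\item Both $P$ and $Q$ are the set of pairs $(R,T)$ of disjoint subsets of $X$ with $|R|=d-2j$ and $|T|=j$. The tuples indexed by $(R,T)$ compute $p(U_R,M_R,U_T)$ and $q(M_R,U_T)$, respectively.
\item The set $E$ consists of the pairs $\big((R_S,A_S),(R_S,B_S)\big)$ with $S\in\calB$.
\end{itemize}
Each of these quantities is a fixed polynomial with integer coefficients in $O(1)$ inputs, so it takes $O(1)$ gates. The weight is therefore $O(k^2+k^{d-j})$. This is $O(k^{d-j})$, because $d-j\ge\lceil d/2\rceil\ge2$. Moreover, $|E|=|\calB|\le\binom{k}{d-1}$.

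We claim that the system is satisfiable if and only if $\od_\R(G)\le d$. The gates of $Z$ vanish exactly when the $u_x$ are unit vectors, they satisfy Item~\ref{itm:c1} of Lemma~\ref{lemma:constraints}, and each $M_R$ fits $U_R$. In that case, by Lemma~\ref{lemma:split}, the test associated with $S\in\calB$ holds if and only if $\det[U_{R_S}\,|\,U_{A_S}\,|\,U_{B_S}]=0$. This matrix is $U_S$ with its columns permuted. Hence a satisfying assignment provides vectors as in Lemma~\ref{lemma:constraints}, and $\od_\R(G)\le d$.

Conversely, suppose that $\od_\R(G)\le d$. Take vectors as in Lemma~\ref{lemma:constraints} and scale them to unit length. For each $R$, choose a matrix $M_R$ that fits $U_R$. All inputs then lie in $[-1,1]$, and the system is satisfied. This proves the claim.

Finally, apply Proposition~\ref{prop:simulate}. The resulting graph has $O(k^{d-j})$ vertices and $O(k^{d-j})+|E|=O(k^{d-1})$ edges, and all steps take polynomial time.
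\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:real} and~\ref{thm:bikernel}]
Under the hypothesis of Theorem~\ref{thm:real}, we have $d\ge4$ and $2j\le\binom{2j}{j}\le d$. Theorem~\ref{thm:general} thus applies with $n=d$ and gives the required kernel. For Theorem~\ref{thm:bikernel}, apply Theorem~\ref{thm:general} with $j=\lfloor d/2\rfloor$ and $n=\binom{2j}{j}+2\le4^j\le2^d$.
\end{proof}

\section{Kernelization over Finite Fields}\label{sec:finite}

Over a finite domain, a constraint can be replaced by constantly many tests, one for each forbidden assignment. Each test is a conjunction of two bits, so the dimension no longer restricts how the constraint is split. The proof below combines this observation with the usual coloring gadgets for clauses (cf.~\cite{GJS76}).

\begin{proposition}\label{prop:csp}
Fix a nonempty finite set $\Omega$ and integers $r\ge2$ and $d\ge3$. Consider $k$ variables over $\Omega$ and $m$ constraints, each involving between $1$ and $r$ variables and given by its list of forbidden assignments. One can construct in polynomial time a graph with $O(k^{\lceil r/2\rceil})$ vertices and $O(k^{\lceil r/2\rceil}+m)$ edges that is $d$-colorable if and only if the constraints can be satisfied simultaneously.
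\end{proposition}

\begin{proof}
Put $h=\lceil r/2\rceil$. Introduce a Boolean variable $y_\sigma$ for every assignment $\sigma$ of values from $\Omega$ to at most $h$ variables, including the empty assignment. Let $\varphi$ consist of the clauses
\[
\bigvee_{\omega\in\Omega}y_{x\mapsto\omega}\quad\text{for each variable $x$},\qquad\quad
y_\sigma\vee\bigvee_{x\in\operatorname{dom}\sigma}\neg y_{x\mapsto\sigma(x)}\quad\text{for each $\sigma$}.
\]
The total length of $\varphi$ is $O(k^h)$. Split each forbidden assignment of each constraint into two parts $\sigma$ and $\tau$ on at most $h$ variables each, and put $(\sigma,\tau)$ into a set $E$. Then $|E|=O(m)$. Call a Boolean assignment \emph{good} if it satisfies $\varphi$ and there is no $(\sigma,\tau)\in E$ for which both $y_\sigma$ and $y_\tau$ are true.

A good assignment exists if and only if the constraints can be satisfied. Indeed, given a solution $f$, let $y_\sigma$ be true exactly when $\sigma$ is a restriction of $f$. This assignment is good. Conversely, given a good assignment, the first group of clauses lets us choose for each $x$ a value $f(x)$ such that $y_{x\mapsto f(x)}$ is true. By the second group, $y_\sigma$ is true for every restriction $\sigma$ of $f$ to at most $h$ variables. So $f$ extends no forbidden assignment.

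We now construct a graph that is $3$-colorable if and only if a good assignment exists. Start with a triangle $\cT,\cF,\cN$, and name the three colors after its vertices. For each Boolean variable $y$, add adjacent vertices $v_y$ and $v_{\neg y}$, both adjacent to $\cN$. The proper colorings of these vertices correspond to Boolean assignments, where true literals have the color $\cT$ and false literals have the color $\cF$.

For a clause $\ell_1\vee\cdots\vee\ell_c$, put $g_1=v_{\ell_1}$. For $i=2,\ldots,c$, add a triangle $a_i,b_i,g_i$ and the edges $\{a_i,g_{i-1}\}$, $\{b_i,v_{\ell_i}\}$, and $\{g_i,\cN\}$. Finally, join $g_c$ to $\cF$. If $g_{i-1}$ and $v_{\ell_i}$ both have the color $\cF$, then the triangle can be colored, and $g_i$ must receive $\cF$. If one of them has the color $\cT$, we may give $\cF$ to its neighbor in the triangle, $\cN$ to the other of $a_i$ and $b_i$, and $\cT$ to $g_i$. Hence the gadget can be colored if and only if the clause is satisfied.

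For each Boolean variable $y$, add a vertex $w'_y$ adjacent to $v_{\neg y}$ and $\cT$, and a vertex $w_y$ adjacent to $w'_y$ and $\cF$. If $y$ is true, then $w'_y$ must have the color $\cN$ and $w_y$ must have the color $\cT$. If $y$ is false, we may give $\cF$ to $w'_y$ and $\cN$ to $w_y$. For each $(\sigma,\tau)\in E$, add the edge $\{v_{y_\sigma},w_{y_\tau}\}$. Its first endpoint has a color in $\{\cT,\cF\}$ and its second has a color in $\{\cT,\cN\}$, so it is monochromatic exactly when both have the color $\cT$. It follows that a Boolean assignment extends to a proper $3$-coloring if and only if it is good.

The graph has $O(k^h)$ vertices and $O(k^h)+|E|$ edges. To pass from three colors to $d$ colors, add $d-3$ vertices adjacent to each other and to all other vertices. This adds $O(k^h)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $G$ be a graph with a vertex cover $X$ of size $k$, and compute $\calS$, $\calH$, and $\calB$ as in Section~\ref{sec:constraints}.

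For $d\OD_\F$, let $\Omega$ be the finite set of non-self-orthogonal vectors in $\F^d$. Lemma~\ref{lemma:constraints} expresses the condition $\od_\F(G)\le d$ by $O(k^{d-1})$ constraints on $k$ variables over $\Omega$, each involving at most $d$ variables. The forbidden assignments of each constraint can be listed in constant time. Proposition~\ref{prop:csp} with $r=d$ gives a graph with $O(k^{\lceil d/2\rceil})$ vertices and $O(k^{d-1})$ edges that is $d$-colorable if and only if $\od_\F(G)\le d$. Theorem~\ref{thm:coltood} turns it into an equivalent instance of $d\OD_\F$ that obeys the same bounds.

For $d\Col$, a proper coloring $c:X\to[d]$ of $G[X]$ extends to $G$ if and only if no set of $\calH$ receives all $d$ colors. Put $u_x=e_{c(x)}$. A $d$-set $S$ receives all $d$ colors if and only if $\det U_S\ne0$. By Lemma~\ref{lemma:basis}, it therefore suffices to check the sets of $\calB$. We again have $O(k^{d-1})$ constraints on at most $d$ variables each, now over $\Omega=[d]$, and Proposition~\ref{prop:csp} gives the kernel.
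\end{proof}

\section{Lower Bounds}\label{sec:lower}

It remains to translate the known bound on the bit-size into bounds on the number of vertices.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The adjacency matrix of a graph with $N$ vertices has $N^2$ entries. An algorithm as in Item~\ref{itm:low1} would thus be a compression with bit-size $O(k^{d-1-2\eps})$. If the graph comes with a vertex cover of size $O(k)$, we may number the vertices of the cover first and record only their rows, which takes $O(Nk)$ bits. An algorithm as in Item~\ref{itm:low2} would thus be a compression with bit-size $O(k^{d-1-\eps})$. Both contradict Theorem~\ref{thm:bits}.
\end{proof}

\end{document}
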